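# On the asymptotic decay of classical fidelity under static perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time decay of classical fidelity in chaotic maps at fixed perturbation strength. For the sawtooth map on a long torus we prove that every change of the kick strength gives an exponential decay, whose rate is the sum of the two Ruelle–Pollicott gaps. This rule is not general. For any volume-preserving map of the $d$-torus, the root-mean-square fidelity under a small random static deformation decays at the same rate as the squared $H^{-d/4}$ norm of the evolved density. For sawtooth maps and for smooth Anosov maps of the two-torus, this rate is exactly $\min(2\gamma,\lambda_*)$, where $\gamma$ is the gap and $\lambda_*$ is a generalized Lyapunov exponent. For mixing maps whose correlations decay as $t^{-\alpha}$, the corresponding fidelity exponent lies between $3\alpha/2$ and $2\alpha$.

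---

Chaotic orbits are unstable, yet the overlap of two densities carried by the same volume-preserving dynamics never changes. To detect instability at the level of densities one has to change the dynamics. The overlap of two copies of one initial state, evolved with slightly different laws, is the fidelity or Loschmidt echo. It was introduced for quantum systems [1] and later carried over to classical ones [2–4].

The first stage of its decay is governed by Lyapunov exponents [3–5], but lasts only for a time logarithmic in the perturbation. The later stage was studied by Benenti, Casati and Veble [6]. From simulations and a heuristic argument they concluded that fidelity at time $t$ behaves like a correlation function at time $2t$. It should then decay at twice the Ruelle–Pollicott gap $\gamma$, independently of the Lyapunov exponent, or else with the same power as correlations. A similar regime was found in noisy quantum maps [7]. The review [8] adopts this picture and notes that a rigorous approach is missing. Theorems were then obtained for noise that is renewed at each step and averaged over [9]. We know of no proof for a static perturbation, where nothing smooths the densities and the smallest scales keep contributing to their overlap.

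When can these scales be neglected? What replaces the gap when they cannot? Is the decay of fidelity still fixed by the mixing properties of the map?

In this paper we answer these questions. We first prove the rule of Ref. [6], with its prefactor, for the model and the perturbation used there. We then relate fidelity to a mix-norm, with no assumption on the dynamics. For two-dimensional hyperbolic maps this gives the rate $\min(2\gamma,\lambda_*)$, so that in mean square the rule holds if and only if $2\gamma\le\lambda_*$. For mixing maps with algebraic correlations, it shows that fidelity typically decays with a larger exponent than correlations.

The phase space is a flat torus of dimension $d\ge2$ and unit volume. All maps are invertible and preserve volume. We write $U_Tu=u\circ T^{-1}$ and $\langle u,v\rangle=\int u\bar v$. The initial density is $\rho=\bar\rho+\varphi$, where $\bar\rho$ is its mean; throughout, $\varphi$ denotes a function of zero mean. The fidelity of two maps $T,S$ is

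$$
f(t)=\langle U_T^t\rho,U_S^t\rho\rangle=\bar\rho^{\,2}+g(t),\qquad g(t)=\langle U_T^t\varphi,U_S^t\varphi\rangle. \tag{1}
$$

The *rate* of a quantity that depends on smooth data is the supremum of the numbers $a$ for which it is $O(e^{-at})$ for all such data. The gap $\gamma(T)\in[0,\infty]$ is the rate of the correlations $\langle U_T^t\varphi,\psi\rangle$. Below, $\delta>0$ is arbitrary, and the positive constants $C,c$ never depend on $t$. We put $[k]=1+|k|$ and $\|u\|_s^2=\sum_k[k]^{2s}|\hat u_k|^2$.

One standard fact will be used repeatedly. Suppose that $U_T$ is bounded, with essential spectral radius at most $\vartheta$, on a Banach space of distributions in which smooth functions are dense. Then, in that space,

$$
\|U_T^t\varphi\|\le Ce^{\delta t}\max(\vartheta,e^{-\gamma})^t\,\|\varphi\|. \tag{2}
$$

Indeed, a spectral point of modulus greater than $\vartheta$ on the zero-mean subspace is a pole of the resolvent. It is therefore a pole of $\sum_t\zeta^{-t-1}\langle U_T^t\varphi,\psi\rangle$ for some smooth $\varphi,\psi$. This series is analytic for $|\zeta|>e^{-\gamma}$.

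We begin with the sawtooth map

$$
p_{t+1}=p_t+F(\theta_t),\qquad \theta_{t+1}=\theta_t+p_{t+1},\qquad F(\theta)=K(\theta-\pi), \tag{3}
$$

where $K>0$, $0\le\theta<2\pi$, and $p$ is taken modulo $2\pi L$ with $L$ an integer. Its derivative is a constant matrix $M$ with eigenvalues $e^{\pm\lambda}$, where $2\cosh\lambda=2+K$. The eigenvectors are $e_\pm=(1,1-e^{\mp\lambda})$. The perturbed map has strength $K'$, and primes refer to it.

**Theorem 1.** *Let $K,K'>0$, $K\ne K'$, and let $\rho$ be bounded and of bounded variation.*

*(a) For every $L$ the gaps $\gamma,\gamma'$ are positive, and*
$$
|g(t)|\le C\exp\{-[\min(\gamma,\lambda/4)+\min(\gamma',\lambda'/4)-\delta]\,t\}.
$$

*(b) Fix a nonzero $\rho\ge0$ with compact support on the cylinder. For each sufficiently large $L$,*
$$
g(t)=A_L\,\bar\rho^{\,2}\,e^{-(\gamma+\gamma')t}\,[1+O(e^{-ct})]. \tag{4}
$$
*As $L\to\infty$ one has $A_L\to2$ and $\gamma=D/(2L^2)+O(L^{-4})$, where $D=\lim_t t^{-1}\int(p_t-p_0)^2>0$.*

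No average over perturbations is involved, and the characteristic functions used in Ref. [6] are allowed. The proof has four steps.

(i) *Function spaces.* For $0<b_\pm<1/2$, let $\mathcal H$ be the space with norm

$$
\|u\|_{\mathcal H}^2=\sum_k[k\cdot e_+]^{2b_+}[k\cdot e_-]^{-2b_-}|\hat u_k|^2 .
$$

We use the following case of a theorem of Baladi and Gouëzel [10, Secs. 1.4 and 2.2]. Let an area-preserving piecewise affine map have a constant hyperbolic derivative, and cuts transverse to $e_\pm$. Assume that the number of continuity cells of $T^{\pm t}$ meeting at a point grows subexponentially. Then $u\mapsto U_T(Wu)$ is bounded on $\mathcal H$ for every piecewise $C^1$ weight $W$. If $|W|=1$, its essential spectral radius is at most $e^{-\lambda\min(b_+,b_-)}$.

For the map (3) the cuts are parallel to $e_p=(0,1)$. The cuts of $T^{\pm t}$ have at most $t$ directions, so at most $2t$ cells meet at a point, and the theorem applies. Moreover $\rho\in\mathcal H$, since bounded functions of bounded variation lie in $H^s$ for all $s<1/2$.

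(ii) *Pairing the two evolutions.* Choose $b_+=2b$ and $b_-=b$, with $b<1/4$. Since $K\ne K'$, the vectors $e_+$ and $e_+'$ are independent. Hence

$$
[k\cdot e_+][k\cdot e_+']\ge c[k],\qquad [k\cdot e_-][k\cdot e_-']\le C[k]^2 .
$$

The product of the weights of $\mathcal H$ and $\mathcal H'$ is thus bounded below, and

$$
|\langle u,v\rangle|\le C\|u\|_{\mathcal H}\|v\|_{\mathcal H'}. \tag{5}
$$

This is how the perturbation suppresses the small scales. Equations (2) and (5), with $b$ close to $1/4$, give the bound in (a).

(iii) *Spectrum on the unit circle.* For $v$ defined on the torus $L=1$, we have

$$
U_T(e^{i\kappa p}v)=e^{i\kappa p}U_\kappa v,\qquad U_\kappa v=U_T(e^{-i\kappa F}v),\qquad |\kappa|\le\tfrac12 .
$$

We claim that the only $L^2$ eigenfunctions of the unitary operators $U_\kappa$ are the constants, at $\kappa=0$. Ergodic properties of the untwisted map are known [11], but we need all real $\kappa$.

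Let $P$ be the orthogonal projection on $\ker(U_\kappa-z)$, with $|z|=1$, and let $v$ be smooth. By the mean ergodic theorem, $\omega=e^{i\kappa p}Pv$ is the Cesàro limit of $z^{-t}U_T^t(e^{i\kappa p}v)$, both for $t\to+\infty$ and for $t\to-\infty$.

Write $\partial_\pm=e_\pm\cdot\nabla$, and let $\sigma$ be length measure on the line $\theta=p$, where $T^{-1}$ is discontinuous. For piecewise smooth $u$, the chain rule gives the following inequality between measures:

$$
|\partial_\pm U_Tu|\le e^{\mp\lambda}\,T_*|\partial_\pm u|+C\|u\|_{L^\infty}\,\sigma . \tag{6}
$$

Iterating and passing to the limit, we obtain $|\partial_+\omega|\le C\nu_+$, where $\nu_+=\sum_{j\ge0}e^{-\lambda j}T_*^j\sigma$. This measure is finite on each period cell. It is absolutely continuous with respect to length on countably many segments with directions $M^je_p$, $j\ge1$. Reversing time gives $|\partial_-\omega|\le C\nu_-$, where $\nu_-$ is a measure of the same kind with directions $M^je_p$, $j\le0$.

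Thus $\omega$ has locally bounded variation, and its gradient is carried by these segments. On a segment, the gradient of such a function equals its jump times the normal times length measure [12]. The directions $M^je_p$ are all distinct, and none is parallel to $e_\pm$. A segment of the first family therefore has zero $\nu_-$ measure. On it $\partial_-\omega=0$, which forces the jump to vanish. The second family is treated in the same way. Hence $\omega$ is constant, and for $\kappa\ne0$ it must be zero. Since smooth $v$ are dense, the claim follows.

On $\mathcal H$, the operator $U_\kappa$ has essential spectral radius below one. By unitarity, the matrix elements of its resolvent between smooth functions have no poles outside the unit disc. Any pole on the circle is simple, with residue given by $P$. So $U_\kappa$ has spectral radius below one on $\mathcal H$ when $\kappa\ne0$, and the only spectral point of $U_0$ on the circle is the simple eigenvalue $1$. A function on the torus of size $L$ is a finite sum of terms $e^{i\kappa p}v$, so $\gamma>0$.

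(iv) *The leading resonance.* We use the usual perturbation method for twisted operators [13]. By the closed graph theorem, $W\mapsto U_T(W\,\cdot)$ is bounded from $C^1[0,2\pi]$ to the operators on $\mathcal H$. Hence $U_\kappa$ is analytic in $\kappa$. For $|\kappa|<\kappa_0$ it has a simple analytic eigenvalue $z(\kappa)$ with projection $\Pi_\kappa$, where $z(0)=1$ and $\Pi_0v=\int v$. By step (iii) and compactness, all remaining spectrum of $U_\kappa$ and $U'_\kappa$, for $|\kappa|\le1/2$, lies in an open disc of radius $\vartheta<1$.

The quantity $\langle U_\kappa^t1,1\rangle=\int e^{-i\kappa(p_t-p_0)}$ is real and even in $\kappa$, by the symmetry $(\theta,p)\mapsto(-\theta,-p)$. The same is then true of $z(\kappa)$, the limit of its successive ratios. Differentiating twice at $\kappa=0$ gives $\int(p_t-p_0)^2=-z''(0)t+O(1)$. Therefore

$$
z(\kappa)=\exp[-D\kappa^2/2+O(\kappa^4)].
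$$

If $D=0$, the sums $p_t-p_0$ are bounded in $L^2$, so $F=Q\circ T-Q$ for a real $Q\in L^2$. Then $e^{-i\kappa Q}$ is fixed by $U_\kappa$ for every $\kappa$, contradicting (iii). So $D>0$, and we may take $z$ and $z'$ strictly decreasing on $(0,\kappa_0)$.

Finally, put $\rho_\kappa=\sum_ne^{-i\kappa(p+2\pi n)}\rho(\theta,p+2\pi n)$. By orthogonality and (5),

$$
f(t)=L^{-2}\sum_\kappa\langle U_\kappa^t\rho_\kappa,U_\kappa'^{\,t}\rho_\kappa\rangle
=L^{-2}\sum_{|\kappa|<\kappa_0}B(\kappa)\,[z(\kappa)z'(\kappa)]^t+O(\vartheta^t).
$$

Here $\kappa$ runs over the multiples of $1/L$ in $(-1/2,1/2]$, and $B(\kappa)=\langle\Pi_\kappa\rho_\kappa,\Pi'_\kappa\rho_\kappa\rangle$. The function $B$ is independent of $L$, is continuous by (5), and satisfies $B(0)=(L\bar\rho)^2>0$. The term $\kappa=0$ equals $\bar\rho^{\,2}$. For large $L$ the next largest terms are $\kappa=\pm1/L$, and $e^{-\gamma}=z(1/L)$. This proves (4). ∎

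We now consider arbitrary maps, on a torus rescaled to $(\mathbb R/2\pi\mathbb Z)^d$. An example shows that the gap cannot always decide the rate. Take the cat map $T=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, the kick $h(x)=(x_1,x_2+\epsilon\sin x_1)$, and $S=h^{-1}Th$. Both maps have $\gamma=\infty$. For $\varphi=\cos x_1$, direct integration gives

$$
g(t)=\tfrac12J_0(\epsilon n_t),\qquad n_1=1,\quad n_2=3,\quad n_{t+1}=3n_t-n_{t-1}. \tag{7}
$$

Recall that $J_0(y)=\sqrt{2/\pi y}\,\cos(y-\pi/4)+O(y^{-3/2})$. The recursion excludes $\epsilon n_t\to3\pi/4$ modulo $\pi$. So for every $\epsilon>0$ this fidelity decays with exponent exactly $\lambda/2$.

This perturbation is special, and we need a way to describe typical ones. Let $V_1,\dots,V_N$ be a basis of the real divergence-free vector fields with wave vectors in $\{-1,0,1\}^d$; for $d=2$, $N=10$. Let $h_\tau$ be the time-one map of $\sum_i\tau_iV_i$, and define the deformation

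$$
T_\tau=h_\tau^{-1}\,T\,h_\tau .
$$

The vector $\tau$ has a smooth probability density supported in a ball $|\tau|<\tau_0$, where $\tau_0$ is any sufficiently small number. It is drawn once and kept for all times. Any perturbation $T'$ of $T$ can be deformed in this way, as weakly as one likes.

For a random pair of maps, put $G(t)=(\mathbb E\,g(t)^2)^{1/2}$. An *ensemble* means two independent maps $S,S'$ with the same law, that is, two imperfect realizations of one system. Fix an integer $r\ge0$ and set

$$
m_T(t)=\sup_{\|\varphi\|_{C^r}\le1}\|U_T^t\varphi\|_{-d/4},\qquad
\Gamma(T)=\text{rate of }\|U_T^t\varphi\|_{-d/4}^2 .
$$

The number $\Gamma$ is invariant under smooth conjugation. For $d=2$ the norm is the mix-norm of Ref. [14], whose relation to correlations is studied in Ref. [15].

**Theorem 2.** *Let $\rho$ be smooth. The maps need only be measurable.*

*(a) For the pair $(T,T'_\tau)$, and also for the pair $(T_{\tau'},T'_\tau)$ with independent $\tau',\tau$,*
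$$
G(t)\le C\,m_T(t)\,m_{T'}(t), \tag{8}
$$
*where $C$ does not depend on $T$ or $T'$.*

*(b) For every ensemble and every $s>d/4$,*
$$
G(t)\ge c_s\,\mathbb E\,\|U_S^t\varphi\|_{-s}^2 . \tag{9}
$$

*(c) For every ensemble, the rate of $G$ is at most $\operatorname{ess\,inf}\Gamma(S)$. For the ensemble $S=T_\tau$ it equals $\Gamma(T)$.*

The upper bound is an averaging estimate of the kind used in intersection theory [16]. The lower bound is the argument behind Welch's inequality [17].

(i) *An oscillatory integral.* Fix points $x,y$ and wave vectors $k,l$, and put

$$
\Phi(\tau)=k\cdot h_\tau(x)-l\cdot h_\tau(y),\qquad R=|k-l|+|k|\operatorname{dist}(x,y).
$$

Every $\tau$-derivative of $\Phi$ of positive order is $O(R)$. At $\tau=0$ we have $\partial_i\Phi=k\cdot V_i(x)-l\cdot V_i(y)$. The constant fields give $|k-l|\le C|\nabla\Phi(0)|$. The fields with wave vector $q$ then give

$$
|k\wedge q|\,|e^{iq\cdot(x-y)}-1|\le C|\nabla\Phi(0)|.
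$$

We have $|k\wedge q|\ge c|k|$ for all nonzero $q\in\{-1,0,1\}^d$, except possibly one pair $\pm q$. The remaining vectors still generate $\mathbb Z^d$. Hence $|\nabla\Phi(0)|\ge cR$. By the bound on second derivatives, this persists for $|\tau|<\tau_0$, uniformly in $x,y,k,l$. Integrating by parts $3d$ times, we find

$$
|\mathbb E\,e^{i\Phi}|\le C(1+R)^{-3d}\le C\,[k-l]^{-7d/4}\,\bigl(1+|k|\operatorname{dist}(x,y)\bigr)^{-5d/4}. \tag{10}
$$

(ii) *The upper bound.* Expand $v$ in a Fourier series. Apply (10) and Schur's test, first in $x,y$ and then in $k,l$:

$$
\mathbb E|\langle u,v\circ h_\tau\rangle|^2
\le C\|u\|_0^2\sum_{k,l}\frac{|\hat v_k||\hat v_l|}{[k]^{d}\,[k-l]^{7d/4}}
\le C\|u\|_0^2\,\|v\|_{-d/2}^2 .
$$

The last step uses $[k]^{-d/2}\le[l]^{-d/2}[k-l]^{d/2}$. Since $\langle u,v\circ h_\tau\rangle=\langle u\circ h_{-\tau},v\rangle$, the roles of $u$ and $v$ can be exchanged. Bilinear complex interpolation between the two bounds gives, for $u,v\in L^2$,

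$$
\mathbb E|\langle u,v\circ h_\tau\rangle|^2\le C\|u\|_{-d/4}^2\,\|v\|_{-d/4}^2 . \tag{11}
$$

Let $a_k(\tau)$ be the Fourier coefficients of $\varphi\circ h_{-\tau}$. They decrease faster than any power of $k$, uniformly in $\tau$, and

$$
U_{T'_\tau}^t\varphi=\sum_{k\ne0}a_k(\tau)\,(U_{T'}^te^{ik\cdot x})\circ h_\tau .
$$

By (11) and Minkowski's inequality, the root-mean-square overlap of this function with any fixed $u$ is at most $C\|u\|_{-d/4}\,m_{T'}(t)$. Take $u=U_{T_{\tau'}}^t\varphi$, with $\tau'$ fixed and possibly zero. Composition with $h_{\tau'}$ is uniformly bounded on Sobolev spaces, so $\|u\|_{-d/4}\le Cm_T(t)$. This proves (8).

(iii) *The lower bound.* Put $u=U_S^t\varphi$. Since $S$ and $S'$ are independent and have the same law,

$$
G(t)^2=\sum_{k,l}\bigl|\mathbb E\,\hat u_k\overline{\hat u_l}\bigr|^2\ge\sum_k\bigl(\mathbb E|\hat u_k|^2\bigr)^2 .
$$

The Cauchy–Schwarz inequality gives (9), because $\sum_k[k]^{-4s}<\infty$.

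(iv) *The rates.* Suppose that $G=O(e^{-at})$ for every smooth $\rho$. By (9) and the Banach–Steinhaus theorem in $C^\infty$, there is an $r$ such that

$$
\mathbb E\|U_S^t\varphi\|_{-s}^2\le Ce^{-at}\|\varphi\|_{C^r}^2 . \tag{12}
$$

The sum $\sum_{t\ge1,\,k\ne0}t^{-2}e^{at}[k]^{-2r-d-1}\|U_S^te^{ik\cdot x}\|_{-s}^2$ then has finite mean. So, almost surely, $\|U_S^t\varphi\|_{-s}^2=O(t^2e^{-at})$ for all smooth $\varphi$. Interpolation with the conserved $L^2$ norm gives $\Gamma(S)\ge ad/(4s)$, and we let $s\downarrow d/4$.

Conversely, if $a<\Gamma(T)$, the Banach–Steinhaus theorem gives an $r$ with $m_T(t)^2\le Ce^{-at}$. Then (8) shows that $G=O(e^{-at})$ for the ensemble $T_\tau$. ∎

We next compute $\Gamma$ for hyperbolic maps of the two-torus. Define

$$
\lambda_*=-\lim_{t\to\infty}\frac1t\ln\int\|dT^t(x)\|^{-1}dx . \tag{13}
$$

By Jensen's inequality, $\lambda_*$ does not exceed the Lyapunov exponent. For sawtooth and cat maps the two coincide.

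For an Anosov map, $-\lambda_*$ is the pressure of $-2\ln J^u$, where $J^u$ is the unstable Jacobian. Indeed, a Markov cylinder of length $t$ has area comparable to $\|dT^t\|^{-1}$. Its contribution to the integral is therefore comparable to $e^{-\lambda_*t}$ times its Gibbs measure for that potential [18]. Since this measure has full support, every ball $B$ satisfies

$$
\int_B\|dT^t\|^{-1}dx\asymp e^{-\lambda_*t}. \tag{14}
$$

**Theorem 3.** *For every sawtooth map with $K>0$, and every area-preserving $C^\infty$ Anosov map of the two-torus,*
$$
\Gamma(T)=\min(2\gamma,\lambda_*). \tag{15}
$$
*This is therefore the exact rate of $G$ for the ensemble $T_\tau$. Moreover, for smooth $\rho$:*

*(a) If $T,T'$ are two such maps, then for almost every $\tau$ the pair $(T,T'_\tau)$ satisfies*
$$
|g(t)|\le C_\tau\exp\{-[\tfrac12\Gamma(T)+\tfrac12\Gamma(T')-\delta]\,t\}.
$$

*(b) Let $T$ itself be random and independent of $\tau$, with support a $C^\infty$-compact set $\mathcal T$ of such Anosov maps. The rate of $G$ for the ensemble $T_\tau$ is $\min_{\mathcal T}\Gamma$. It tends to $\Gamma(T_0)$ when $\mathcal T$ shrinks to $T_0$.*

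*(c) For every ensemble of such maps, deformed or not, and every nonconstant $\rho$,*
$$
G(t)\ge c\exp\{-(\operatorname{ess\,inf}\lambda_*+\delta)\,t\}.
$$

A similar competition between a global mode and local stretching is familiar in the decay of a diffusing passive scalar [19]. Here it takes place without diffusion.

For the proof, let $w\ge0$ be a smooth even function of integral one, supported in the unit ball, and put $w_\ell=\ell^{-d}w(\cdot/\ell)$. For $s>0$ and any fixed small $\ell_0$, Parseval's identity gives

$$
\|u\|_{-s}^2\asymp\int_0^{\ell_0}\|w_\ell*u\|_0^2\;\ell^{2s-1}\,d\ell . \tag{16}
$$

Clearly $\Gamma\le2\gamma$. To prove (15), it remains to show that $\Gamma\ge\min(2\gamma,\lambda_*)$ and that every smooth $\varphi\ne0$ satisfies

$$
\|U_T^t\varphi\|_{-s}^2\ge c\,e^{-2s\lambda_*t}\qquad(s\ge1/2). \tag{17}
$$

(i) *Sawtooth maps.* Take $b_+=b_-$ close to $1/2$ in the definition of $\mathcal H$. Then $\|u\|_{-1/2}\le C\|u\|_{\mathcal H}$, and (2) gives $\Gamma\ge\min(2\gamma,\lambda)$.

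By (6), the total variation of $u=U_T^t\varphi$ is at most $Ce^{\lambda t}$. Since $u$ is bounded, $\|u-w_\ell*u\|_0^2\le C\ell e^{\lambda t}$. Hence $\|w_\ell*u\|_0\ge\|\varphi\|_0/2$ for $\ell\le ce^{-\lambda t}$, and (16) gives (17).

(ii) *Anosov maps, upper bound.* We use the spaces of Gouëzel and Liverani [20, Secs. 2 and 3]. They contain $C^r$ for $r$ large enough, and they can be chosen so that $U_T$ has arbitrarily small essential spectral radius. Their norm controls integrals over *admissible* curves against compactly supported $C^r$ weights. Admissible curves are short, are tangent to the stable cones, and have uniformly bounded derivatives. Up to subdivision, their preimages are admissible.

By (2), for every $\vartheta>e^{-\gamma}$ there is thus an $r$ such that

$$
\Bigl|\int_W(U_T^t\varphi)\,\psi\Bigr|\le C\vartheta^t\|\varphi\|_{C^r}\|\psi\|_{C^r} \tag{18}
$$

for all admissible $W$ and all $\psi$ compactly supported in $W$.

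Put $\Lambda_j(x)=\|dT^{-j}(x)\|$, which equals $\|dT^j(T^{-j}x)\|$ by area preservation. For $\ell\le\ell_0$, let $n=n(x,\ell)$ be the largest integer in $[0,t]$ such that $\ell\Lambda_j\le\ell_0$ on the ball $B(x,\ell)$ for all $j\le n$. The first $n$ preimages of this ball have diameter at most $2\ell_0$. By bounded distortion, $\Lambda_n\asymp\Lambda_n(x)$ on the ball. We claim that

$$
|w_\ell*U_T^t\varphi(x)|\le C\vartheta^{\,t-n}\|\varphi\|_{C^r}. \tag{19}
$$

For $n=t$ this follows from the supremum bound. For $n<t$, maximality gives $\ell\Lambda_n(x)\asymp1$. Slice the ball into segments $I$ parallel to the stable direction at $x$. Up to a constant, the convolution is an average of integrals over these segments with weight $\ell^{-1}w((x-\cdot)/\ell)$.

Each curve $T^{-n}I$ is covered by a bounded number of admissible curves. Let $Y$ be the restriction of $T^n$ to it, written in arclength. This is a composition of uniformly smooth one-dimensional contractions, so the usual distortion estimate gives $|Y^{(i)}|\le C_i|Y'|$ for $i\ge1$. Also $|Y'|\asymp\Lambda_n(x)^{-1}\asymp\ell$. The transported weight $\ell^{-1}w((x-Y)/\ell)\,|Y'|$ therefore has bounded $C^r$ norm. Applying (18) at time $t-n$ proves (19).

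The set of $\ell$ for which $n(x,\ell)=n$ has length at most $\ell_0/\Lambda_n(x)$. Inserting (19) into (16) with $s=1/2$, and using (14), we obtain

$$
\|U_T^t\varphi\|_{-1/2}^2\le C\|\varphi\|_{C^r}^2\sum_{n=0}^t\vartheta^{2(t-n)}\int\Lambda_n^{-1}dx
\le C\|\varphi\|_{C^r}^2\sum_{n=0}^t\vartheta^{2(t-n)}e^{-\lambda_*n}. \tag{20}
$$

Hence $\Gamma\ge\min(2\gamma,\lambda_*)$.

(iii) *Anosov maps, lower bound.* Choose a ball $B$ such that $\varphi\ge c$ on the doubled ball. Uniform hyperbolicity gives $\Lambda_j\le C\Lambda_t$ for $j\le t$. So if $\ell\Lambda_t(x)$ is small enough, then $n(x,\ell)=t$, and $T^{-t}B(x,\ell)$ has diameter at most $C\ell\Lambda_t(x)$.

It follows that $w_\ell*U_T^t\varphi(x)\ge c$ whenever $T^{-t}x\in B$ and $\ell\le c/\Lambda_t(x)$. By (16) and Jensen's inequality,

$$
\|U_T^t\varphi\|_{-s}^2\ge c\int_B\|dT^t\|^{-2s}dx\ge c\Bigl(\int_B\|dT^t\|^{-1}dx\Bigr)^{2s}.
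$$

With (14) this proves (17), and hence (15).

(iv) *Consequences.* Statement (a) follows from (8), Chebyshev's inequality and the Borel–Cantelli lemma. Statement (c) follows from (9) and (17) with $s$ close to $1/2$, since (17) is preserved by smooth conjugation.

For (b), the spectral stability theorem of Ref. [20, Sec. 2] shows that $e^{-\gamma}$ is continuous in $T$ and that (18) holds with locally uniform constants. The distortion bounds are also locally uniform. By structural stability, nearby maps are coded by the same shift, with uniformly close potentials $\ln J^u$. So $\lambda_*$ is continuous, and $\int\Lambda_n^{-1}\le Ce^{-(\lambda_*-\delta)n}$ locally uniformly.

By compactness and (20), $m_T(t)^2\le C\exp\{-(\min_{\mathcal T}\Gamma-\delta)t\}$ on $\mathcal T$ for some $r$. Now (8) and Theorem 2(c) give the two matching bounds. The limit in (b) follows from the continuity of $\Gamma$. ∎

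Both cases of (15) occur. The gap decides for the sawtooth map at large $L$, by Theorem 1. The exponent $\lambda_*$ decides on a whole neighborhood of any cat map, since $e^{-\gamma}$ is continuous and vanishes at the cat map. Example (7) shows that "almost every" cannot be replaced by "every" in statement (a).

One might suspect that $\lambda_*$ comes from rare pairs of maps so close that they are still in the initial Lyapunov stage. It does not. In the ensemble $T_\tau$, restrict the average to $|\tau-\tau'|\le\eta$, and dominate the density of $\tau$ by a smooth bump of width $O(\eta)$. For $d=2$, the bound (10) then gains a factor $\eta^{N-6}=\eta^4$. These pairs contribute at most $C\eta^4m_T(t)^4$ to $G^2$. Discarding all pairs with $|\tau-\tau'|\le e^{-\delta t}$ therefore leaves the rate unchanged.

We finally consider algebraic decay. Assume that, for every $\beta\in(0,1)$,

$$
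|\langle U_T^t\varphi,\psi\rangle|\le C_\beta\,t^{-\alpha}\|\varphi\|_{C^1}\|\psi\|_{C^\beta}. \tag{21}
$$

This holds with $\alpha=1$, for instance, for the collision map of the stadium [21], whose phase annulus can be glued into a torus.

**Theorem 4.** *If $T$ and $T'$ satisfy (21), then for smooth $\rho$ both pairs in Theorem 2(a) satisfy*
$$
G(t)\le C\,t^{-3\alpha/2+\delta}.
$$
*If $\alpha$ is the best exponent for the smooth correlations of $T$, then for the ensemble $T_\tau$ no bound $G=O(t^{-a})$ with $a>2\alpha$ holds for all smooth $\rho$.*

To prove the first statement, let $u=U_T^t\varphi$ with $\|\varphi\|_{C^1}\le1$. Apply (21) to $w_\ell*\psi$ with $|\psi|\le1$, and to translates of $w_\ell$. Since $u$ is bounded, this gives

$$
\|w_\ell*u\|_{L^1}\le C\ell^{-\beta}t^{-\alpha},\qquad
\|w_\ell*u\|_{L^\infty}\le C\min(1,\ell^{-d-\beta}t^{-\alpha}).
$$

The product of these bounds controls $\|w_\ell*u\|_0^2$. Insert it into (16) with $s=d/4$ and split the integral at $\ell=t^{-\alpha/d}$. With $r=1$, we get

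$$
m_T(t)^2\le Ct^{-\alpha}\int_0^{\ell_0}\ell^{d/2-1-\beta}\min(1,\ell^{-d-\beta}t^{-\alpha})\,d\ell\le C\,t^{-3\alpha/2+2\alpha\beta/d}.
$$

Take $\beta$ small and use (8).

For the second statement, suppose that $G=O(t^{-a})$ for all smooth $\rho$. Then (12) holds with $t^{-a}$ in place of $e^{-at}$. Write $U_T^t\varphi=[U_{T_\tau}^t(\varphi\circ h_\tau)]\circ h_{-\tau}$ and expand $\varphi\circ h_\tau$ in a Fourier series. Minkowski's inequality gives $\|U_T^t\varphi\|_{-s}=O(t^{-a/2})$. All smooth correlations are then $O(t^{-a/2})$, so $a\le2\alpha$. ∎

In particular, $t^\alpha g(t)\to0$ in probability. This does not contradict the two algebraic examples simulated in Ref. [6]. A map with stable islands is not mixing on the whole torus. Lengthening a stadium preserves the direction of its bouncing-ball orbits, and is not a deformation of the kind used here.

To summarize, the resonance rule for classical fidelity is exact for the sawtooth map on a long torus, for every change of the kick strength. In general the root-mean-square fidelity follows the squared $H^{-d/4}$ mix-norm. For sawtooth maps and two-dimensional Anosov maps its rate is $\min(2\gamma,\lambda_*)$, so local instability can control the decay at arbitrarily long times. Under algebraic mixing the exponent is larger than that of correlations by a factor between $3/2$ and $2$. Our general lower bounds hold in mean square, and we have not shown that almost every individual perturbation attains them. That question, and the extension to mixed phase space, remain open.

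---

[1] A. Peres, Phys. Rev. A **30**, 1610 (1984).

[2] T. Prosen and M. Žnidarič, J. Phys. A **35**, 1455 (2002).

[3] G. Benenti and G. Casati, Phys. Rev. E **65**, 066205 (2002).

[4] B. Eckhardt, J. Phys. A **36**, 371 (2003).

[5] G. Veble and T. Prosen, Phys. Rev. Lett. **92**, 034101 (2004).

[6] G. Benenti, G. Casati, and G. Veble, Phys. Rev. E **67**, 055202(R) (2003); arXiv:nlin/0208003.

[7] I. García-Mata, M. Saraceno, and M. E. Spina, Phys. Rev. Lett. **91**, 064101 (2003).

[8] T. Gorin, T. Prosen, T. H. Seligman, and M. Žnidarič, Phys. Rep. **435**, 33 (2006).

[9] C. Liverani, Ph. Marie, and S. Vaienti, J. Stat. Phys. **128**, 1079 (2007).

[10] V. Baladi and S. Gouëzel, Ann. Inst. H. Poincaré C **26**, 1453 (2009); section numbers refer to arXiv:0711.1960.

[11] S. Vaienti, J. Stat. Phys. **67**, 251 (1992); N. I. Chernov, J. Stat. Phys. **69**, 111 (1992).

[12] L. Ambrosio, N. Fusco, and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000), Ch. 3.

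[13] H. Hennion and L. Hervé, Lecture Notes in Math. **1766** (Springer, 2001). For diffusive resonances of kicked maps, see M. Khodas, S. Fishman, and O. Agam, Phys. Rev. E **62**, 4769 (2000).

[14] G. Mathew, I. Mezić, and L. Petzold, Physica D **211**, 23 (2005).

[15] B. W. Oakley, J.-L. Thiffeault, and C. R. Doering, arXiv:2002.09953.

[16] P. Mattila, Acta Math. **152**, 77 (1984); see also arXiv:2301.13478.

[17] L. R. Welch, IEEE Trans. Inf. Theory **20**, 397 (1974).

[18] R. Bowen, Lecture Notes in Math. **470** (Springer, 1975).

[19] T. M. Antonsen, Z. Fan, E. Ott, and E. Garcia-Lopez, Phys. Fluids **8**, 3094 (1996); P. H. Haynes and J. Vanneste, Phys. Fluids **17**, 097103 (2005).

[20] S. Gouëzel and C. Liverani, Ergodic Theory Dynam. Systems **26**, 189 (2006); arXiv:math/0405278.

[21] N. Chernov and H.-K. Zhang, Commun. Math. Phys. **277**, 305 (2008).
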